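\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\allowdisplaybreaks[3]
\def\d{{\mathrm d}}
\newcommand{\e}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\js}{\langle v_*\rangle}
\newcommand{\bP}{\mathbf P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\pab}{\partial^\alpha_\beta}
\newcommand{\ddt}{\frac{\d}{\d t}}

\begin{document}
\title[The non-cutoff VMB system for all potentials]{The one-species non-cutoff Vlasov--Maxwell--Boltzmann system: all potentials, polynomial tails and no low-frequency assumption}
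\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the one-species Vlasov--Maxwell--Boltzmann system without angular cutoff in $\mathbb R^3$, in the diffusive scaling. For all $-3<\gamma\le1$ and $0<s<1$ we construct global classical solutions near a Maxwellian, with bounds independent of the Knudsen number $\varepsilon\in(0,1]$. The perturbation is only required to be small in a polynomially weighted $H^N$ space, $N\ge6$. A recent theorem of Liu, Xu and Zhou needs $-\frac32<\gamma+2s<0$, Gaussian decay in velocity and smallness in a negative Sobolev space. Our proof uses no rate of decay in time. The acceleration of fast particles is controlled instead by a Morawetz multiplier built from the electric field. We also obtain the incompressible Navier--Stokes--Fourier--Maxwell limit for ill-prepared data, and the optimal rate $\varepsilon$ for well-prepared data.
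\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Problem}

Electrons moving in a uniform ionic background are described, in the diffusive scaling, by the Vlasov--Maxwell--Boltzmann (VMB) system
\begin{equation}\label{VMB}
\left\{\begin{aligned}
&\e\partial_tF+v\cdot\nabla_xF+(\e^2E+\e v\times B)\cdot\nabla_vF=\e^{-1}Q(F,F),\\
&\partial_tE-\nabla_x\times B=-\e^{-1}\int vF\,\d v,\qquad \partial_tB+\nabla_x\times E=0,\\
&\nabla_x\cdot E=\int F\,\d v-1,\qquad\nabla_x\cdot B=0,
\end{aligned}\right.
\end{equation}
where $x,v\in\mathbb R^3$ and $0<\e\le1$. With the usual shorthand $g_*=g(v_*)$, $g'=g(v')$, $g_*'=g(v_*')$, the collision operator is
\[
Q(g_1,g_2)=\iint|v-v_*|^\gamma\,\mathsf b(\cos\theta)\,(g_{1*}'g_2'-g_{1*}g_2)\,\d\sigma\d v_*,\qquad
v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma .
\]
Here $\theta$ is the angle between $\sigma\in\mathbb S^2$ and $v-v_*$. We assume that $\mathsf b$ is supported in $\theta\le\pi/2$, and that on this set
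\begin{equation}\label{kernel}
\sin\theta\,\mathsf b(\cos\theta)\approx\theta^{-1-2s},\qquad 0<s<1,\qquad -3<\gamma\le1 .
\end{equation}

For hard spheres, a small Sobolev perturbation of the Maxwellian generates a global solution. This was proved by Guo \cite{Guo03} and Strain \cite{Strain06} for two species and by Duan \cite{Duan11} for one. For softer interactions the collisions no longer dominate the electric force at large velocity. The established remedy is a time-dependent velocity weight, which works once the field is known to decay at a definite rate. In the whole space that rate is obtained from an $L^1$ or negative Sobolev bound on the data. See \cite{DLYZ13,FLLZ,DLYZ17,LZ} for global existence and \cite{JL,XZGW} for the two-species diffusive limit.

The work closest to ours is that of Liu, Xu and Zhou \cite{LXZ}. For \eqref{VMB} they prove global existence uniformly in $\e$, algebraic decay, and convergence to the incompressible Navier--Stokes--Fourier--Maxwell (NSFM) system for well-prepared data. The cutoff hard potential case had been treated in \cite{WZGX}. The hypotheses of \cite{LXZ} are:
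\begin{itemize}
\item[(a)] $\max\{-3,-\frac32-2s\}<\gamma<-2s$;
\item[(b)] smallness of $N\ge7$ derivatives with a weight stronger than $e^{|v|^2/4}$;
\item[(c)] smallness in $\dot H^{-\varrho}_x$ for a suitable $\varrho\in(1,\frac32)$.
\end{itemize}
They suggest that (a) might be relaxed to $\gamma+2s>-2$, and that hard potentials are within reach.

Perturbations with polynomial tails have been studied for the neutral non-cutoff equation in \cite{HTT,AMSY,CHJ,CG}, following \cite{GMM}. The whole-space result \cite{CG} assumes $-1<\gamma+2s<0$ and $\gamma>-\frac32-s$. For the VMB system, Cao, Deng and Li \cite{CDL} treat polynomial tails for two species on the torus, with $\e=1$ and $s\ge\frac12$, again by means of time decay.

In this paper (a) is replaced by the whole range \eqref{kernel}, (b) is replaced by a polynomial weight with $N\ge6$, and (c) is removed.

\subsection{Reformulation}

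Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F=\mu+\e g$. Put
\[
\cF=\e E+v\times B,\qquad \cT=\partial_t+\e^{-1}v\cdot\nabla_x+\cF\cdot\nabla_v .
\]
The hydrodynamic fields and the macroscopic part of $g$ are
\[
(\rho,u,\theta)=\int\Big(1,v,\frac{|v|^2-3}3\Big)g\,\d v,\qquad \Pi g=\Big(\rho+u\cdot v+\theta\frac{|v|^2-3}2\Big)\mu .
\]
Outside Section \ref{s:coll} and the appendix, $\theta$ will denote the temperature. System \eqref{VMB} becomes
\begin{equation}\label{pert}
\left\{\begin{aligned}
&\cT g-E\cdot v\mu=\e^{-2}\{Q(F,g)+Q(g,\mu)\},\\
&\partial_tE-\nabla_x\times B=-u,\quad\partial_tB+\nabla_x\times E=0,\quad\nabla_x\cdot E=\e\rho,\quad\nabla_x\cdot B=0 .
\end{aligned}\right.
\end{equation}
Data $(g_0,E_0,B_0)$ are called \emph{admissible} if $\mu+\e g_0\ge0$ and the two divergence constraints hold.

We also use the operators
\[
\Gamma(f_1,f_2)=\mu^{-1/2}Q(\sqrt\mu f_1,\sqrt\mu f_2),\qquad Lf=-\Gamma(\sqrt\mu,f)-\Gamma(f,\sqrt\mu).
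\]
The orthogonal projection onto $\ker L$ is $\bP f=\{a+b\cdot v+c(|v|^2-3)\}\sqrt\mu$, and $f^\perp=\bP^\perp f=f-\bP f$. Spatial norms of $\bP f$ are those of $(a,b,c)$. Finally,
\[
\sA(v)=v\otimes v-\tfrac13|v|^2I,\qquad\sB(v)=\tfrac12(|v|^2-5)v,\qquad\Sigma(u)=\nabla u+\nabla u^{\mathsf T}-\tfrac23(\nabla\cdot u)I .
\]

\subsection{Notations}

Constants are independent of $\e$ and of time unless a subscript indicates otherwise, and $\lambda>0$ denotes a small one. We write $\pab=\partial_x^\alpha\partial_v^\beta$ and $\nabla=\nabla_x$. The product in $L^2_v$ is $\langle\cdot,\cdot\rangle$. The product and norm in $L^2_x$ or $L^2_{x,v}$ are $(\cdot,\cdot)$ and $\|\cdot\|$. For $r,\ell\in\mathbb R$ let
\[
|\phi|_{r,\ell}=|\jv^\ell\phi|_{H^r_v},\qquad\|\phi\|_{r,\ell}=\big\||\phi|_{r,\ell}\big\|_{L^2_x},\qquad \jv=(1+|v|^2)^{1/2}.
\]
Given an integer $N\ge6$, set
\[
\ell_k(\alpha,\beta)=k+M(N-|\alpha|-|\beta|)-3|\beta|,\qquad M=(6N+18)/s .
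\]
With $\ell_k=\ell_k(\alpha,\beta)$ and sums over $|\alpha|+|\beta|\le N$, we define
\[
\|\phi\|_{X_k}^2=\sum\|\pab\phi\|_{0,\ell_k}^2,\quad
\|\phi\|_{Y_k}^2=\sum\|\pab\phi\|_{s,\ell_k+\gamma/2}^2,\quad
\|\phi\|_{Y_k^*}^2=\sum\|\pab\phi\|_{-s,\ell_k-\gamma/2}^2 .
\]
Note that $\|\phi\|_{X_{k-3/2}}\lesssim\|\phi\|_{Y_k}$.

\subsection{Main Results}

\begin{theorem}\label{main1}
Assume \eqref{kernel} and let $N\ge6$. There is $k_*$ such that for every $k\ge k_*$ one can find $\delta_1,C>0$ with the following property. If $0<\e\le1$ and the admissible data satisfy
\[
\cE_0:=\|g_0\|_{X_k}^2+\|(E_0,B_0)\|_{H^N}^2\le\delta_1^2,
\]
then \eqref{pert} has a global solution, unique in $L^\infty_{loc}([0,\infty);X_k\times H^N)$. It satisfies $\mu+\e g\ge0$ and
\begin{multline}\label{mainest}
\sup_{t\ge0}\Big\{\|g\|_{X_k}^2+\|(E,B)\|_{H^N}^2\Big\}+\frac1{\e^2}\int_0^\infty\|g-\Pi g\|_{Y_k}^2\,\d t\\
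+\int_0^\infty\Big\{\|\nabla(\rho,u,\theta)\|_{H^{N-1}}^2+\|\nabla E\|_{H^{N-2}}^2+\|\nabla^2B\|_{H^{N-3}}^2\Big\}\d t\le C\cE_0 .
\end{multline}
Moreover, $\|g(t)\|_{L^\infty_{x,v}}+\|(E,B)(t)\|_{L^\infty}\to0$ as $t\to\infty$.
\end{theorem}

The limiting system is
\begin{equation}\label{NSFM}
\left\{\begin{aligned}
&\partial_t\bar u+\nabla\cdot\sA(\bar u)-\nu\Delta\bar u+\nabla p=\bar E+\bar u\times\bar B,\qquad\partial_t\bar\theta+\bar u\cdot\nabla\bar\theta=\kappa\Delta\bar\theta,\\
&\partial_t\bar E-\nabla\times\bar B=-\bar u,\qquad\partial_t\bar B+\nabla\times\bar E=0,\qquad\nabla\cdot\bar u=\nabla\cdot\bar E=\nabla\cdot\bar B=0,
\end{aligned}\right.
\end{equation}
with $\nu,\kappa>0$ given by \eqref{coef}. Let $\mathcal P$ be the Leray projection, $\mathcal P^\perp=I-\mathcal P$ and $\Lambda=(-\Delta)^{1/2}$. For solutions of \eqref{pert} and \eqref{NSFM} we write
\begin{align*}
U^\e&=(\rho,u,\theta,E,B),& V^\e&=(\mathcal Pu,\tfrac35\theta-\tfrac25\rho,\mathcal PE,B),\\
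\bar U&=(-\bar\theta,\bar u,\bar\theta,\bar E,\bar B),&\bar V&=(\bar u,\bar\theta,\bar E,\bar B).
\end{align*}

\begin{theorem}\label{main2}
Consider solutions given by Theorem \ref{main1}, and a solution of \eqref{NSFM} whose data are small in $H^N$. Let $T>0$.
\begin{itemize}
\item[(1)] For $2<q<\infty$,
\[
\sup_{t\le T}\|V^\e-\bar V\|+\|(\rho+\theta,\mathcal P^\perp u)\|_{L^q(0,T;L^\infty)}\le C_{T,q}\big(\e^{1/q}+\|V^\e(0)-\bar V(0)\|\big).
\]
\item[(2)] We have $\sup_{t\le T}\|U^\e-\bar U\|\le C_T\big(\e+\|U^\e(0)-\bar U(0)\|\big)$.
\item[(3)] If $N\ge7$, $\|U^\e(0)-\bar U(0)\|\to0$ and $\|\Lambda^{-1}\bar U(0)\|$ is small, then $U^\e\to\bar U$ in $L^\infty(\mathbb R^+;H^{N-1})$ as $\e\to0$.
\end{itemize}
\end{theorem}

\begin{remark}
The order $\e$ in (2) is optimal. Gauss' law gives $\|E-\bar E\|\ge\e\|\rho\|_{H^{-1}}$, so the error at time $t$ is not $o(\e)$ when $\bar\theta(t)\neq0$. Theorem \ref{main2} does not ask the microscopic part of $g_0$ to vanish as $\e\to0$. By \eqref{mainest}, $g-\Pi g$ is always $O(\e)$ in $L^2(\mathbb R^+;Y_k)$.
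\end{remark}

\begin{remark}
Sufficiently small data in the class of \cite{LXZ} satisfy the hypothesis of Theorem \ref{main1}, and the two solutions then coincide. The Gaussian bounds and algebraic decay rates of \cite{LXZ} use (b) and (c), and we do not extend them here. The exponent $k_*$ has not been optimized.
\end{remark}

\subsection{Difficulties and Strategies}

In the absence of (c), the natural information on the electric field is that
\[
\mathfrak e(t):=\|\nabla E(t)\|_{H^1}\gtrsim\|E(t)\|_{L^\infty}
\]
is square integrable in time. We split $g=\sqrt\mu f+h$ into a Gaussian part and a polynomial part. Such splittings go back to Caflisch \cite{Ca}. They are used for polynomial tails in \cite{BMM,CG}, and against force-induced velocity growth by Duan and Liu \cite{DLshear}. Three further arguments are needed.

\smallskip\noindent{\bf 1. Damping the Gaussian part.}
The equation for $f$ contains the growing term $\frac\e2E\cdot vf$. We dominate it by inserting a damping proportional to $\mathfrak e(t)\jv f^\perp$, which is returned to $h$ as a source. There the factor $\jv$ is absorbed by $\sqrt\mu$, and the source is a product of two functions in $L^2_t$.

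\smallskip\noindent{\bf 2. A Morawetz multiplier.}
For $h$ the field contributes $|E|\jv^{-1}$, to be compared with the dissipation $\jv^\gamma$. Young's inequality and $\mathfrak e\in L^2_t$ suffice only if $\gamma\ge-2$. However, a fast particle soon leaves any region where $E$ is large. To exploit this we include in the weight the function
\begin{equation}\label{Theta}
\Theta(t,x,v)=\frac v{\jv}\cdot\mathbf m(t,x),\qquad\mathbf m(t,x)=\int\frac{x-y}{|x-y|}|\nabla E(t,y)|^2\,\d y .
\end{equation}
Its transport derivative is nonnegative and controls $|E|\jv^{-1}$ up to $\jv^{-3}\log\jv+\mathfrak e^2$. This covers every $\gamma>-3$. The form of $\Theta$ is modelled on Morawetz's multiplier \cite{Mo} and its interaction version \cite{CKSTT}; compare also the moment lemma of \cite{LP}.

\smallskip\noindent{\bf 3. An $L^1$ bound in time.}
The highest derivatives of $E$ are not dissipated, and they are coupled to the current of $h$. We therefore need $\e^{-2}h\in L^1_t$. This is obtained by cutting the source into time intervals of length $\e^2$ and letting each piece decay through its velocity moments, in the manner of \cite{SG}.

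\smallskip
Weights that depend on the number of derivatives are due to Guo \cite{Guo12}. Their use to recover a velocity derivative when $s<\frac12$ follows \cite{LXZ}.

Section \ref{s:coll} proves the collision estimates for the range \eqref{kernel}. Section \ref{s:apriori} contains the a priori estimates. Theorems \ref{main1} and \ref{main2} are proved in Sections \ref{s:global} and \ref{s:limit}. The results we quote are stated in the appendix.

\section{Polynomially Weighted Estimates for the Collision Operator}\label{s:coll}

\subsection{Estimates in the Velocity Variable}

Let $z=v-v_*$, $r=|v'-v|=|z|\sin(\theta/2)$ and $\d\Omega=|z|^\gamma\mathsf b\,\d\sigma\d v_*\d v$. Then
\[
\langle Q(g_1,g_2),\psi\rangle=\int g_{1*}g_2(\psi'-\psi)\,\d\Omega .
\]
Let $\varphi$ be the azimuth of $\sigma$ about $z$, and $v_\tau=v+\tau(v'-v)$ for $0\le\tau\le1$. The first two facts below follow from rotation invariance and scaling, and the third from \eqref{kernel}.
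\begin{itemize}
\item[(G1)] For fixed $v_*,\theta,\tau$ we have $|v_\tau-v_*|=\xi|z|$ with a constant $\xi\in[\cos(\theta/2),1]$, and $\xi=\cos(\theta/2)$ if $\tau=1$. The image of $\d v\d\varphi$ is $2\pi\xi^{-3}\d v_\tau$. For fixed $v,\theta$, the image of $\d v_*\d\varphi$ is $2\pi\sin^{-3}(\theta/2)\,\d v'$.
\item[(G2)] The mean of $v'-v$ over $\varphi$ is $-z\sin^2(\theta/2)$. For fixed $v_*,\theta$, the conditional mean of $v-v'$ given $v'$ is zero.
\item[(G3)] $\int_{r>\varrho}\mathsf b\,\d\sigma\lesssim(|z|/\varrho)^{2s}\mathbf 1_{|z|>\varrho}$ for $\varrho>0$.
\end{itemize}

Estimates like the next two appear in \cite{HTT,AMSY,CHJ,CG} for smaller ranges of $\gamma$. The dyadic decomposition in $r$ is borrowed from \cite{GS}.

\begin{lemma}\label{l:upper}
Let $\ell\ge4$, and let $(r_1,r_2)$ be $(2,s)$ or $(0,s+\frac32)$. Then
\[
|\langle Q(g_1,g_2),\jv^{2\ell}\phi\rangle|\le C_\ell|g_1|_{r_1,7}|g_2|_{r_2,\ell+7}|\phi|_{s,\ell+\gamma/2}+C_*|g_1|_{0,\ell+\gamma/2}|g_2|_{0,7}|\phi|_{0,\ell+\gamma/2},
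\]
where $C_*$ does not depend on $\ell$.
\end{lemma}

\begin{proof}
\emph{The region $r>1$.} Put $\Phi=\jv^\ell\phi$. From $\langle v'\rangle\le2\jv+\sin(\theta/2)|v_*|$ we get
\[
\langle v'\rangle^\ell\le C_\ell\jv^\ell+\big(\tfrac65\sin(\theta/2)\big)^\ell\js^\ell .
\]
Consider first the terms with the factor $\jv^\ell$. We have $\int_{r>1}|z|^\gamma\mathsf b\,\d\sigma\lesssim\langle z\rangle^3$ and $\langle v'\rangle^{-\gamma/2}\lesssim\jv^{3/2}\js^{3/2}$. The Cauchy--Schwarz inequality in $(v,\sigma)$ and (G1) then give
\[
\int_{r>1}|g_{1*}g_2|\jv^\ell(|\Phi|+|\Phi'|)\,\d\Omega\lesssim|\jv^{9/2}g_1|_{L^1}|g_2|_{0,\ell+9/2}|\Phi|_{0,\gamma/2},
\]
and the $L^1$ norm is bounded by $|g_1|_{0,7}$.

For the remaining term, fix $v,\theta$ and use the Cauchy--Schwarz inequality in $(v_*,\varphi)$. By (G1), replacing $v_*$ by $v'$ costs the factor $\sin^{-(3+\gamma)/2}(\theta/2)\le\sin^{-2}(\theta/2)$. Also $|v-y|^\gamma\lesssim\langle y\rangle^\gamma\jv^3$ when $|v-y|>1$. Since $\frac65\sin(\theta/2)\le1$,
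\begin{equation}\label{tail}
\int_{r>1}\big(\tfrac65\sin(\theta/2)\big)^\ell\js^\ell|g_{1*}g_2\Phi'|\,\d\Omega\le C_*|g_1|_{0,\ell+\gamma/2}|g_2|_{0,7}|\Phi|_{0,\gamma/2},
\end{equation}
with $C_*$ a fixed multiple of $\int\mathsf b\sin^2(\theta/2)\,\d\sigma$.

\emph{The region $r\le1$.} Here $\langle v_\tau\rangle\approx\jv$. Let $p=\ell-\gamma/2$ and $\psi=\jv^{2\ell}\phi$. Take $(q_1,q_2)=(\infty,2)$ if $r_1=2$, and $(q_1,q_2)=(2,\infty)$ otherwise. Set
\[
[U,\Psi]=|\jv^7g_1|_{L^{q_1}}|\jv^{p+5}U|_{L^{q_2}}|\Psi|_{0,-p}.
\]
We claim that
\begin{equation}\label{conv}
\iint|z|^{n}|g_{1*}U\Psi|\,\d v\d v_*\lesssim[U,\Psi]\qquad(-3<n\le3).
\end{equation}
If $q_1=\infty$, use $\int|z|^n\js^{-7}\d v_*\lesssim\jv^3$. If $q_1=2$, use Young's convolution inequality for $|z|\le1$, and $|z|^n\lesssim\jv^3\js^3$ for $|z|>1$. Together with (G1) and (G3), the same arguments give
\begin{equation}\label{shell}
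\int_{\varrho/2<r\le\varrho}|z|^{-n}|g_{1*}U(v_{\tau_1})\Psi(v_{\tau_2})|\,\d\Omega\lesssim\varrho^{-2s}[U,\Psi]
\end{equation}
for $0<\varrho\le1$, $n\in\{0,s\}$ and $\tau_1,\tau_2\in[0,1]$.

Now let $U=\Delta_jg_2$ and $\Psi=\Delta_l\psi$ be Littlewood--Paley pieces, $j,l\ge0$, and put $\varrho_0=2^{-\min\{j,l\}}$. We show that
\begin{equation}\label{piece}
\Big|\int_{r\le1}g_{1*}U(\Psi'-\Psi)\,\d\Omega\Big|\lesssim\varrho_0^{-2s}[U,\Psi].
\end{equation}
For the part $r>\varrho_0$ it suffices to sum \eqref{shell}. Consider $r\le\varrho_0$.

If $l\le j$, expand $\Psi'-\Psi$ to second order at $v$. By (G2), the first-order term averages to at most $r^2|z|^{-1}|\nabla_v\Psi|\le r^{1+s}|z|^{-s}|\nabla_v\Psi|$. By \eqref{shell} and Bernstein's inequality, the shell $r\approx\varrho$ contributes $\varrho^{-2s}(\varrho^{1+s}2^l+\varrho^22^{2l})[U,\Psi]$. The sum over dyadic $\varrho\le\varrho_0$ obeys \eqref{piece}.

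If $j<l$, write $U(\Psi'-\Psi)=(U-U')\Psi'+\{(U\Psi)'-U\Psi\}$. Expand $U-U'$ at $v'$. The first-order term vanishes by (G2), and the second-order term is summed as before. By (G1), the braces give $\iint|z|^\gamma g_{1*}U\Psi\,\d v\d v_*$ with the additional factor
\[
\int\mathsf b\,\big\{\cos^{-3-\gamma}(\theta/2)\mathbf 1_{|z|\tan(\theta/2)\le\varrho_0}-\mathbf 1_{|z|\sin(\theta/2)\le\varrho_0}\big\}\d\sigma
\]
in the integrand. This factor is bounded, because the indicators differ on an interval of angles of length $O(\theta^3)$. So \eqref{conv} applies, and \eqref{piece} follows.

Finally, $\varrho_0^{-2s}=2^{sj}2^{sl}2^{-s|j-l|}$. Summing \eqref{piece} with Lemma \ref{l:std}(1) gives the bound $|g_1|_{r_1,7}|g_2|_{r_2,p+5}|\psi|_{s,-p}$, which is acceptable.
\end{proof}

\begin{lemma}\label{l:coer}
There is $\ell_0\ge10$ such that for each $\ell\ge\ell_0$ there are $\delta_\ell,\lambda_\ell,C_\ell,R_\ell>0$ with the following property. Let $\mathbf m\in\mathbb R^3$ and $F\ge0$ satisfy $|\mathbf m|+|F-\mu|_{2,7}\le\delta_\ell$, and put $W=\jv^{2\ell}(1-\mathbf m\cdot v/\jv)$. Then, with $\ell'=\ell+\gamma/2$,
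\begin{multline*}
\langle Q(F,h)+Q(\tilde h,\mu),Wh\rangle\le-\lambda_\ell|h|_{s,\ell'}^2-4|h|_{0,\ell'}^2+|\tilde h|_{0,\ell'}^2\\
+C_\ell|(h,\tilde h)|^2_{L^2(|v|\le R_\ell)}+C_\ell|F-\mu|_{0,\ell'}|h|_{0,7}|h|_{0,\ell'} .
\end{multline*}
\end{lemma}

\begin{proof}
We have $\langle Q(F,h),Wh\rangle=\int F_*(W'hh'-Wh^2)\,\d\Omega$. On $\mathcal O=\{r\le\jv\}$ we use the identity
\[
W'hh'-Wh^2=-\tfrac12W'(h'-h)^2+\tfrac12(W'-W)h^2+\tfrac12\{(Wh^2)'-Wh^2\}.
\]
Off $\mathcal O$ we bound the left side by $W'|hh'|+\frac12\{(Wh^2)'-Wh^2\}$. Define
\[
J=\int_{\mathcal O}F_*W'(h'-h)^2\d\Omega,\quad\Xi=\int_{\mathcal O}\mathsf b\,(W'-W)\,\d\sigma,\quad c_\gamma=\int\mathsf b\,\{\cos^{-3-\gamma}(\theta/2)-1\}\d\sigma .
\]
Then (G1) gives
\begin{equation}\label{three}
\langle Q(F,h),Wh\rangle\le-\frac J2+\frac12\iint F_*|z|^\gamma(\Xi+c_\gamma W)h^2\,\d v\d v_*+\int_{\mathcal O^c}F_*W'|hh'|\,\d\Omega .
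\end{equation}

Off $\mathcal O$ we have $r>1$ and $r\le r/\sqrt2+|v_*|\sin(\theta/2)$. Hence $\langle v'\rangle\le2r\le8|v_*|\sin(\theta/2)$ there. By \eqref{tail}, the last term of \eqref{three} is at most $C_\ell|F|_{0,\ell'}|h|_{0,7}|h|_{0,\ell'}$.

Taylor's formula and (G2) give $|\Xi|\le C_\ell\jv^{2\ell}\js^2$, and the part of $\Xi$ linear in $\mathbf m$ has an extra factor $|\mathbf m|$. Since $\int|z|^\gamma\js^{-5}\d v_*\lesssim\jv^\gamma$, replacing $(F,\mathbf m)$ by $(\mu,0)$ changes the middle term of \eqref{three} by at most $C_\ell\delta_\ell|h|^2_{0,\ell'}$. For $\mathbf m=0$, we have $\langle v'\rangle/\jv\to\cos(\theta/2)$ as $|v|\to\infty$. Dominated convergence, after averaging in $\varphi$, gives
\[
\lim_{|v|\to\infty}\jv^{-2\ell'}\int\mu_*|z|^\gamma(\Xi+c_\gamma W)\,\d v_*=c_\gamma-d_\ell,\qquad d_\ell=\int\mathsf b\,\{1-\cos^{2\ell}(\theta/2)\}\d\sigma .
\]
Here $d_\ell\to\infty$ as $\ell\to\infty$, because $\mathsf b$ is not integrable. So for large $\ell$ and small $\delta_\ell$, the middle term is at most $-\frac14d_\ell|h|^2_{0,\ell'}+C_\ell|h|_{0,7}^2$.

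Next we bound $J$ from below. Let $A_1=\{|v|\le1\}$, and let $A_2$ be a unit ball in $\{5\le|v|\le7\}$. Take a smooth $\chi_1$ equal to $0$ for $|v|\le2$ and to $1$ for $|v|\ge3$. Put $\chi_2=1-\chi_1$ and $\Psi_i=\chi_i\jv^{\ell'}h$. Suppose $v_*\in A_i$ and $\theta\le\frac18$. Then $r\le\jv/2$ and $F_*\gtrsim1$. Moreover $\Psi_i'=\Psi_i=0$ unless $|z|\ge1$, in which case $|z|\approx\jv$. Hence
\[
(\Psi_i'-\Psi_i)^2\lesssim|z|^\gamma W'(h'-h)^2+\theta^2\jv^{2\ell'}h^2 .
\]
Lemma \ref{l:ADVW} gives $|h|_{s,\ell'}^2\le C_\ell(J+|h|_{0,\ell'}^2)$. Thus $-J/2\le-3\lambda_\ell|h|^2_{s,\ell'}+|h|_{0,\ell'}^2$ for small $\lambda_\ell$.

Finally, Lemma \ref{l:upper} gives
\[
|\langle Q(\tilde h,\mu),Wh\rangle|\le\lambda_\ell|h|_{s,\ell'}^2+C_\ell|\tilde h|_{0,7}^2+\tfrac12|\tilde h|_{0,\ell'}^2+C|h|_{0,\ell'}^2
\]
with $C$ independent of $\ell$. Choose $\ell_0$ so that $d_\ell/4\ge C+7$ for $\ell\ge\ell_0$. As $\ell'>7$, the norms $|\cdot|_{0,7}$ are bounded by a small multiple of $|\cdot|_{0,\ell'}$ plus a large multiple of the $L^2$ norm on a ball. The lemma follows.
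\end{proof}

From now on $k_0=\ell_0+3N$ and $k_*=k_0+8$. All exponents in $X_{k_0}$ are at least $\ell_0$.

\subsection{Estimates with Mixed Derivatives}

In this subsection $n=|\alpha|+|\beta|\le N$ and $\ell=\ell_k(\alpha,\beta)$.

\begin{lemma}\label{l:gain}
If $|\alpha'|+|\beta'|<n$, then
\begin{equation}\label{gain}
\|\partial^{\alpha'}_{\beta'}\phi\|_{1+s/2,\ell+7}\lesssim\|\phi\|_{Y_k}.
\end{equation}
Moreover, $\|[\pab,\jv]\phi\|_{0,\ell+3/2}\lesssim\|\phi\|_{Y_k}$ and
\begin{equation}\label{comm}
\|[\pab,\cF\cdot\nabla_v]\phi\|_{0,\ell+3/2}+\|[\pab,E\cdot v]\phi\|_{0,\ell+3/2}\lesssim\|(E,B)\|_{H^N}\|\phi\|_{Y_k}.
\end{equation}
This holds for all $k\in\mathbb R$, and also if $3|\beta|$ is replaced by $\varsigma|\beta|$, $0<\varsigma\le3$, in the definition of $\ell_k$.
\end{lemma}

\begin{proof}
Let $p=k+M(N-n)-3N-\frac32$. The norm of $Y_k$ controls $\partial^{\alpha'}_{\beta'}\phi$ in $\|\cdot\|_{s,p+M}$ and in $\|\cdot\|_{1+s,p}$. Interpolation gives control in $\|\cdot\|_{1+s/2,p+sM/2}$. Since $p+sM/2\ge\ell+7$, this proves \eqref{gain}.

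Each commutator term involves a derivative of $\phi$ of order less than $n$, with at most one further $\nabla_v$ and one factor $\jv$. If the field carries at most $N-2$ derivatives, put it in $L^\infty_x$. Otherwise put it in $L^2_x$ and $\phi$ in $L^\infty_x$; the order on $\phi$ is then at most $n-N+3<n$. In both cases \eqref{gain} applies.
\end{proof}

\begin{lemma}\label{l:prod}
Let $k\ge k_0$, and write $\pab=\partial_1\partial_2$, where $\partial_i$ is a mixed derivative of order $n_i$. Then
\begin{equation}\label{prodB}
\big\||\partial_1g_1|_{0,\ell+\gamma/2}|\partial_2g_2|_{0,7}\big\|_{L^2_x}\lesssim\|g_1\|_{Y_k}\|g_2\|_{X_{k_0}} .
\end{equation}
If $n_1\ge1$, then
\begin{equation}\label{prod}
\|Q(\partial_1g_1,\partial_2g_2)\|_{-s,\ell-\gamma/2}\lesssim\|g_1\|_{X_{k_0}}\|g_2\|_{Y_k}+\|g_1\|_{Y_k}\|g_2\|_{X_{k_0}} .
\end{equation}
If $n_1=0$, \eqref{prod} holds with $\|g_2\|_{Y_{k+9}}$ in place of $\|g_2\|_{Y_k}$.
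\end{lemma}

\begin{proof}
For \eqref{prodB}, put the second factor in $L^\infty_x$ if $n_2\le N-2$. Otherwise $n_1+2<n$; put the first factor in $L^\infty_x$ and use \eqref{gain}.

This handles the second term of Lemma \ref{l:upper}. For the first term we place the factors in the following spaces, with the weights of that lemma:
\[
\begin{array}{l|l|l}
&\partial_1g_1&\partial_2g_2\\\hline
n_1\le N-4&L^\infty_xH^2_v&L^2_xH^s_v\\
N-3\le n_1\le N-2&L^\infty_xL^2_v&L^2_xH^{s+3/2}_v\\
n_1\ge N-1&L^2_xL^2_v&L^\infty_xH^{s+3/2}_v
\end{array}
\]
The first factor is always bounded by $\|g_1\|_{X_{k_0}}$. Since $s+\frac12\le1+\frac s2$, the second is bounded by $H^{1+s/2}_v$ norms of derivatives of order at most $n_2$, $n_2+1$ and $n_2+3$, respectively. These orders are less than $n$ when $n_1\ge1$, so \eqref{gain} applies. The case $n_1=0$ is read off the first row.
\end{proof}

\section{A Priori Estimates}\label{s:apriori}

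\subsection{Splitting of the Solution}

Fix $k\ge k_*$, and let $k_i=k-\frac32(i-1)$ for $1\le i\le5$. These levels are at least $k_0+2$. Let $\chi\ge0$ be a smooth compactly supported function of $v$, equal to $1$ for $|v|\le R_\ell$, for each of the finitely many $\ell=\ell_{k_i}(\alpha,\beta)$. Let $K_1\ge4C_\ell$ for all these $\ell$. With a large constant $K_2$, define
\[
\cN\phi=-\cF\cdot\nabla_v\phi+\tfrac\e2E\cdot v\,\phi-K_2\,\mathfrak e(t)\jv\bP^\perp\phi .
\]

Let $(g,E,B)$ solve \eqref{pert} on $[0,T]$ with $F\ge0$. We write $g=G+h$, with $G=\sqrt\mu f$, $G_0=\sqrt\mu\,\bP f$ and $G_1=\sqrt\mu f^\perp$. Here $f(0)=0$ and
\begin{equation}\label{feq}
\partial_tf+\frac1\e v\cdot\nabla f+\frac1{\e^2}Lf-E\cdot v\sqrt\mu=\cN f+\frac1\e\Gamma(\bP f,\bP f)+\frac{K_1}{\e^2}\chi\mu^{-1/2}h .
\end{equation}
Subtracting from \eqref{pert}, we find $h(0)=g_0$ and
\begin{equation}\label{heq}
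\cT h=\e^{-2}\mathcal Bh+S,
\end{equation}
where
\begin{align*}
\mathcal B\phi&=Q(F,\phi)+Q(\phi,\mu+\e G)-K_1\chi\phi,\\
S&=K_2\,\mathfrak e\jv G_1+\e^{-1}\{Q(G_0,G_1)+Q(G_1,G_0)+Q(G_1,G_1)\}.
\end{align*}
The existence of this splitting is proved in Section \ref{s:global}.

Let $\varsigma$ and $|\cdot|_{D,\ell}$ be as in Lemma \ref{l:GS}. With $\ell=M(N-|\alpha|-|\beta|)-\varsigma|\beta|$ and sums over $|\alpha|+|\beta|\le N$, put
\[
\|\phi\|_{\mathsf X}^2=\sum\|\pab\phi\|_{0,\ell}^2,\qquad\|\phi\|_{\mathsf Y}^2=\sum\|\pab\phi\|_{D,\ell}^2 .
\]
Note that $\ell=0$ when $|\alpha|=N$. Lemma \ref{l:gain} applies to these weights. We define
\begin{gather*}
\cE=\|f\|_{\mathsf X}^2+\|h\|_{X_k}^2+\|(E,B)\|_{H^N}^2,\qquad\cD=\e^{-2}\|f^\perp\|_{\mathsf Y}^2+\cD_h+\cD_{mac},\\
\cD_h=\e^{-2}\|h\|_{Y_k}^2,\qquad\cD_{mac}=\|\nabla\bP f\|_{H^{N-1}}^2+\|\nabla E\|_{H^{N-2}}^2+\|\nabla^2B\|_{H^{N-3}}^2,\\
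\cD_\perp=\e^{-2}\sum_{|\alpha|\le N}\|\partial^\alpha f^\perp\|_{D,0}^2,\qquad\mathfrak h=\e^{-2}\|h\|_{X_{k_0}} .
\end{gather*}
Throughout this section we assume, for a sufficiently small $\delta$, that
\begin{equation}\label{boot}
\mathcal Q(T):=\sup_{t\le T}\cE+\int_0^T\cD\,\d t\le\delta^2 .
\end{equation}

We record four consequences. First, Amp\`ere's law and $u=b+\int vh\,\d v$ give
\begin{equation}\label{Et}
\mathfrak e+\|\nabla\partial_tE\|_{H^1}\lesssim\sqrt\cD .
\end{equation}
Second, $\|\phi_1\phi_2\|_{H^N}\lesssim\|\phi_1\|_{H^N}\|\nabla\phi_2\|_{H^{N-1}}$ for $\phi_1,\phi_2\in H^N(\mathbb R^3)$. So for every $p$ and every Schwartz function $\zeta(v)$,
\begin{equation}\label{N1}
\|\jv^p\cN\bP f\|_{H^N_{x,v}}+\|\jv^p\Gamma(\bP f,\bP f)\|_{H^N_{x,v}}+\|\langle\cN f^\perp,\zeta\rangle\|_{H^N}\lesssim\delta\sqrt\cD .
\end{equation}
Third, let $-3N\le\ell\le M(N-|\alpha|-|\beta|)-\varsigma|\beta|$. Then
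\begin{equation}\label{N2}
(\pab\cN f^\perp,\jv^{2\ell}\pab f^\perp)\le C\delta\cD .
\end{equation}
Indeed, the commutators are covered by Lemma \ref{l:gain}. After an integration by parts, the leading term is the integral of $\jv^{2\ell}|\pab f^\perp|^2$ against
\[
\tfrac\e2E\cdot v+\e\ell\jv^{-2}E\cdot v-K_2\,\mathfrak e\jv .
\]
We fix $K_2$ so that this is nonpositive. Fourth, the Gaussian factor absorbs all polynomial weights. So for every $p$,
\begin{equation}\label{Gb}
\|G\|_{X_p}\lesssim\delta,\qquad\|G_1\|_{Y_p}\lesssim\e\sqrt\cD,\qquad\|G\|_{Y_p}+\|g\|_{Y_k}\lesssim\delta+\sqrt\cD .
\end{equation}

\subsection{Macroscopic Estimate}

Put $\mathfrak r^2=\cD_\perp+\cD_h+\delta^2\cD$. We take moments of \eqref{feq} and use \eqref{N1}. This gives
\begin{equation}\label{mom}
\begin{gathered}
\e\partial_ta+\nabla\cdot b=\mathsf r,\qquad\e\partial_tb+\nabla(a+2c)-\e E=\mathsf r,\qquad\e\partial_tc+\tfrac13\nabla\cdot b=\mathsf r,\\
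\e\partial_t\langle f^\perp,\sA\sqrt\mu\rangle+\Sigma(b)=\mathsf r,\qquad\e\partial_t\langle f^\perp,\sB\sqrt\mu\rangle+5\nabla c=\mathsf r,
\end{gathered}
\end{equation}
where each $\mathsf r$ denotes a term with $\|\mathsf r\|_{H^{N-1}}\lesssim\mathfrak r$. The collision terms $Lf$ and $\Gamma(\bP f,\bP f)$ carry no momentum, so more precisely
\begin{equation}\label{momb}
\|\partial_tb+\e^{-1}\nabla(a+2c)-E\|_{H^{N-1}}\lesssim\mathfrak r+\mathfrak h .
\end{equation}
The functionals in the next proof are those of \cite{Duan11,LXZ}.

\begin{lemma}\label{l:mac}
There is a functional with $|\cE_{int}|\lesssim\|f\|^2_{H^N_xL^2_v}+\|(E,B)\|_{H^N}^2$ such that
\[
\ddt\cE_{int}+\lambda\cD_{mac}\le C\mathfrak r^2+C\mathfrak h\sqrt\cE .
\]
\end{lemma}

\begin{proof}
For a small $\eta_1>0$ let
\[
I_1=\e\sum_{|\alpha|\le N-1}\Big\{(\partial^\alpha\langle f^\perp,\sA\sqrt\mu\rangle,\nabla\partial^\alpha b)+(\partial^\alpha\langle f^\perp,\sB\sqrt\mu\rangle,\nabla\partial^\alpha c)+\eta_1(\partial^\alpha b,\nabla\partial^\alpha a)\Big\}.
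\]
Differentiate in time with \eqref{mom}. The three products yield $-\|\nabla\partial^\alpha b\|^2$, $-5\|\nabla\partial^\alpha c\|^2$ and $-\eta_1\|\nabla\partial^\alpha a\|^2$. The terms without $E$ are bounded by
$C\mathfrak r(\mathfrak r+\|\nabla\bP f\|_{H^{N-1}})+C\eta_1\|\nabla(b,c)\|_{H^{N-1}}\|\nabla\bP f\|_{H^{N-1}}$,
apart from one nonpositive term.

Two terms contain $E$. The first is $\e(\partial^\alpha\langle f^\perp,\sA\sqrt\mu\rangle,\nabla\partial^\alpha E)$. It is $O(\mathfrak r\|\nabla E\|_{H^{N-2}})$, after an integration by parts if $\alpha\ne0$. The second is handled by Gauss' law and $\rho=a+\int h\,\d v$:
\[
\e(\partial^\alpha E,\nabla\partial^\alpha a)=-\e^2(\partial^\alpha\rho,\partial^\alpha a)\le\e^2\|\partial^\alpha(\rho-a)\|^2\lesssim\mathfrak r^2 .
\]
Hence, for every $\eta>0$,
\[
\ddt I_1+\lambda\|\nabla\bP f\|_{H^{N-1}}^2\le\eta\|\nabla E\|_{H^{N-2}}^2+C_\eta\mathfrak r^2 .
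\]

Next let
\[
I_2=-\sum_{1\le|\alpha|\le N-1}(\partial^\alpha b,\partial^\alpha E),\qquad I_3=-\sum_{1\le|\alpha|\le N-2}(\partial^\alpha E,\nabla\times\partial^\alpha B).
\]
For $I_2$ we use \eqref{momb} and Amp\`ere's law. The singular term is
$\e^{-1}(\nabla\partial^\alpha(a+2c),\partial^\alpha E)=-(\partial^\alpha(a+2c),\partial^\alpha\rho)$.
In $(\partial^\alpha b,\nabla\times\partial^\alpha B)$ we move the curl onto $b$ when $|\alpha|\ge2$. For $I_3$ we use both Maxwell equations. The results are
\begin{align*}
\ddt I_2+\lambda\|\nabla E\|_{H^{N-2}}^2&\le\eta'\|\nabla^2B\|_{H^{N-3}}^2+C_{\eta'}(\|\nabla\bP f\|_{H^{N-1}}^2+\mathfrak r^2)+C\mathfrak h\sqrt\cE,\\
\ddt I_3+\lambda\|\nabla^2B\|_{H^{N-3}}^2&\le C(\|\nabla E\|_{H^{N-2}}^2+\|\nabla\bP f\|_{H^{N-1}}^2+\mathfrak r^2).
\end{align*}
Take $\cE_{int}=I_1+\eta_2(I_2+\eta_3I_3)$, choosing $\eta_3,\eta',\eta_2,\eta$ small in this order.
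\end{proof}

\subsection{Energy Estimates for the Gaussian Part}

\begin{lemma}\label{l:f}
There is $\cE_f\approx\|f\|_{\mathsf X}^2+\|(E,B)\|_{H^N}^2$ such that
\begin{equation}\label{fest}
\ddt\cE_f+\lambda\cD\le C\cD_h+C\mathfrak h\sqrt\cE .
\end{equation}
In addition, the quantity
\[
Z=\sum_{|\alpha|+|\beta|\le N-1}\|\pab f^\perp\|_{0,-\varsigma|\beta|}^2+\e^2\|\nabla\bP f\|_{H^{N-2}}^2+\e^2\mathfrak e^2
\]
satisfies $Z\le C\e^2\cD$ and $\ddt Z\le C\cD$.
\end{lemma}

\begin{proof}
\emph{Estimate without weight.} For $|\alpha|\le N$, pair $\partial^\alpha\eqref{feq}$ with $\partial^\alpha f$ and add the energy identity of the Maxwell equations. The terms $(\partial^\alpha E,\partial^\alpha b)$ cancel. The current $\int vh\,\d v$ and the last term of \eqref{feq} contribute $O(\mathfrak h\sqrt\cE)$.

Since $\Gamma(\bP f,\bP f)$ is microscopic, its contribution is $O(\delta\cD)$ by \eqref{N1}. By \eqref{N1} and \eqref{N2}, $(\partial^\alpha\cN f,\partial^\alpha f)\le C\delta\cD$, except for the pairing with $\bP f$ when $\alpha=0$. There we have
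\[
|(\cN f^\perp,\bP f)|\lesssim\big(\|(E,B)\|_{L^3}\|\bP f\|_{L^6}+\mathfrak e\|\bP f\|\big)\|f^\perp\|_{D,0}\lesssim\delta\cD
\]
and $(\cN\bP f,\bP f)=\e\int(a+2c)\,b\cdot E\,\d x$. As in \cite{Duan11}, the last integral is a time derivative up to acceptable errors. Indeed, \eqref{mom} gives $\|\e E-\e\partial_tb\|+\|\e\partial_t(a+2c)\|\lesssim\sqrt\cD$, and therefore
\[
\Big|\e\int(a+2c)\,b\cdot E\,\d x-\frac\e2\ddt\int(a+2c)|b|^2\d x\Big|\lesssim\sqrt\cD\,\|\bP f\|_{L^3}\|\bP f\|_{L^6}\lesssim\delta\cD .
\]
With Lemma \ref{l:GS} we obtain
\begin{equation}\label{unw}
\ddt\Big\{\sum_{|\alpha|\le N}\|\partial^\alpha(f,E,B)\|^2-\e\int(a+2c)|b|^2\d x\Big\}+\lambda\cD_\perp\le C\delta\cD+C\mathfrak h\sqrt\cE .
\end{equation}

\emph{Weighted estimate.} Applying $\bP^\perp$ to \eqref{feq} gives
\[
\partial_tf^\perp+\e^{-1}v\cdot\nabla f^\perp+\e^{-2}Lf^\perp=\cN f^\perp+\e^{-1}\mathcal R,
\]
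where
\[
\mathcal R=\bP(v\cdot\nabla f^\perp-\e\cN f^\perp)+\bP^\perp\{-v\cdot\nabla\bP f+\e\cN\bP f+\Gamma(\bP f,\bP f)+\e^{-1}K_1\chi\mu^{-1/2}h\}.
\]
Let $|\alpha|\le N-1$ and $|\alpha|+|\beta|\le N$. By \eqref{N1}, $\|\pab\mathcal R\|_{0,p'}^2\lesssim\mathfrak r^2+\cD_{mac}$ for every $p'$.

Put $\ell=p-\varsigma|\beta|$, where $p$ is $0$ or $M(N-|\alpha|-|\beta|)$. Pair $\pab$ of the equation with $\jv^{2\ell}\pab f^\perp$. Since $\varsigma+\gamma+2s\ge0$, the commutator with the transport term is bounded by
\[
C\e^{-1}\sum_i\|\partial^{\alpha+e_i}_{\beta-e_i}f^\perp\|_{D,\ell+\varsigma}\|\pab f^\perp\|_{D,\ell}.
\]
Lemma \ref{l:GS} and \eqref{N2} now give, for any $\eta>0$,
\begin{multline}\label{wt}
\ddt\|\pab f^\perp\|_{0,\ell}^2+\frac\lambda{\e^2}\|\pab f^\perp\|_{D,\ell}^2\\
\le C\sum_i\|\partial^{\alpha+e_i}_{\beta-e_i}f^\perp\|_{D,\ell+\varsigma}^2+(\eta+C\delta)\cD+C_\eta(\mathfrak r^2+\cD_{mac}).
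\end{multline}
Take $p=M(N-|\alpha|-|\beta|)$, and sum \eqref{wt} with coefficients $\varkappa^{|\beta|}$. For small $\varkappa$, the first term on the right is absorbed by the left side, or is bounded by $\cD_\perp$ if $|\alpha+e_i|=N$. Fix $\eta$ small. Then add to \eqref{unw} a small multiple of Lemma \ref{l:mac} and a still smaller multiple of this sum. For small $\delta$ we get \eqref{fest}.

The bound $Z\lesssim\e^2\cD$ holds because $M\ge\frac32$. The bound on $\ddt Z$ follows from \eqref{wt} with $p=0$, from \eqref{mom} and from \eqref{Et}.
\end{proof}

\subsection{The Morawetz Multiplier}

\begin{lemma}\label{l:mor}
Let $\Theta$ be given by \eqref{Theta}. Then
\[
|\mathbf m|\le\mathfrak e^2,\qquad v\cdot\nabla\Theta\ge0,\qquad|\partial_t\Theta|+|(v\times B)\cdot\nabla_v\Theta|\lesssim\cD .
\]
For every $\eta>0$, if $\delta$ is small enough, then for all $x$ and $v$
\begin{equation}\label{mor}
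\frac{|E|}{\jv}\le\eta\,v\cdot\nabla\Theta+\eta\jv^\gamma+\mathfrak e^2 .
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $\mathbf m$, $\partial_t\Theta$ and $(v\times B)\cdot\nabla_v\Theta$ follow from the definition and \eqref{Et}. Let $\mathcal C=\{y:|v\cdot(y-x)|\le\frac12|v||y-x|\}$. Then
\[
v\cdot\nabla\Theta=\frac1{\jv}\int\Big\{|v|^2-\frac{(v\cdot(x-y))^2}{|x-y|^2}\Big\}\frac{|\nabla E(y)|^2}{|x-y|}\,\d y\ge\frac{3|v|^2}{4\jv}\int_{\mathcal C}\frac{|\nabla E(y)|^2}{|x-y|}\,\d y .
\]
Integrate $\nabla E$ along the rays from $x$ that lie in $\mathcal C$, and average over their directions. This gives
\[
|E(x)|\lesssim\int_{\mathcal C}\frac{|\nabla E(y)|}{|x-y|^2}\,\d y .
\]
Let $|v|\ge2$. By H\"older's inequality, the regions $|x-y|\le\jv^{-1}$ and $|x-y|\ge\jv$ contribute at most $C\jv^{-1/2}(\|\nabla E\|_{L^6}+\|\nabla E\|)$. In between we use the Cauchy--Schwarz inequality; the integral of $|x-y|^{-3}$ there is $O(\log\jv)$. Hence
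\[
|E(x)|\lesssim\Big(\frac{\log\jv}{\jv}\Big)^{1/2}(v\cdot\nabla\Theta)^{1/2}+\jv^{-1/2}\mathfrak e .
\]
By Young's inequality,
\[
\frac{|E|}{\jv}\le\eta\,v\cdot\nabla\Theta+C_\eta\frac{\log\jv}{\jv^3}+\mathfrak e^2 .
\]
Since $\gamma>-3$, this proves \eqref{mor} outside a ball that depends only on $\eta$ and $\gamma$. Inside that ball, $|E|\lesssim\delta$ suffices.
\end{proof}

\subsection{Estimates for the Polynomial Part}

For a small $\varkappa>0$ and $1\le i\le5$, define
\begin{equation}\label{Hi}
H_i[\phi]=\sum_{|\alpha|+|\beta|\le N}\varkappa^{|\beta|}\big(\pab\phi,\jv^{2\ell_{k_i}(\alpha,\beta)}(1-\Theta)\pab\phi\big)\approx\|\phi\|_{X_{k_i}}^2 .
\end{equation}

\begin{lemma}\label{l:lin}
If $\cT\phi=\e^{-2}\mathcal B\phi+\tilde S$, then for $1\le i\le5$
\begin{equation}\label{lin}
\ddt H_i[\phi]+\frac\lambda{\e^2}\|\phi\|_{Y_{k_i}}^2\le C\cD H_i[\phi]+C\e^2\|\tilde S\|_{Y_{k_i}^*}^2 .
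\end{equation}
If $\tilde S=0$ for $t\ge t_0$, then
\begin{equation}\label{dec}
\|\phi(t)\|_{X_{k_0}}\lesssim\Big(1+\frac{t-t_0}{\e^2}\Big)^{-2}\|\phi(t_0)\|_{X_k}\qquad(t_0\le t\le T).
\end{equation}
\end{lemma}

\begin{proof}
Write $\ell=\ell_{k_i}(\alpha,\beta)$, $W=\jv^{2\ell}(1-\Theta)$ and $Y=Y_{k_i}$. Apply $\pab$ to the equation and pair with $W\pab\phi$. The terms fall into five groups.

(i) The operator $\cT$ gives the time derivative, and $\frac12(\cT W,|\pab\phi|^2)$ on the right side. By Lemma \ref{l:mor}, for small $\eta$,
\[
\cT W\le\jv^{2\ell}\Big\{-\frac1\e v\cdot\nabla\Theta+C\frac{|E|}{\jv}+C\cD\Big\}\le C\jv^{2\ell}\{\eta\jv^\gamma+\cD\}.
\]

(ii) To $Q(F,\pab\phi)+Q(\pab\phi,\mu)$ we apply Lemma \ref{l:coer} at each $(t,x)$, with $h=\tilde h=\pab\phi$. Its compactly supported remainder is cancelled by $-K_1\chi\pab\phi$. This leaves $-\lambda\e^{-2}\|\pab\phi\|_{s,\ell+\gamma/2}^2$. The last term of that lemma is estimated by \eqref{prodB} and is included in (iv).

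(iii) There remain the commutator with $v\cdot\nabla$, and the terms in which a velocity derivative falls on $\mu$ or $\chi$. They involve derivatives $\partial^{\alpha'}_{\beta'}\phi$ with $|\beta'|<|\beta|$. For the commutator the weight exponent is $\ell_{k_i}(\alpha',\beta')=\ell+3$, and for the others it is at least $\ell+M$. By Lemma \ref{l:upper}, all are bounded by
\[
C\e^{-2}\|\pab\phi\|_{s,\ell+\gamma/2}\sum_{|\beta'|<|\beta|}\|\partial^{\alpha'}_{\beta'}\phi\|_{s,\ell_{k_i}(\alpha',\beta')+\gamma/2}.
\]
They are absorbed in the sum \eqref{Hi} when $\varkappa$ is small.

(iv) The other collision terms are $\e^{-1}[\pab,Q(g,\cdot)]\phi$ and $\e^{-1}\pab Q(\phi,G)$. By Lemma \ref{l:prod} and \eqref{Gb}, they contribute at most
\[
C\e^{-1}\big\{\delta\|\phi\|_Y+(\delta+\sqrt\cD)\|\phi\|_{X_{k_0}}\big\}\|\phi\|_Y\le(\eta+C\delta)\e^{-2}\|\phi\|_Y^2+C_\eta\cD H_i[\phi].
\]
Here we used $\|\phi\|_{X_{k_0}}\lesssim\|\phi\|_Y$.

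(v) The force commutator gives $C\delta\|\phi\|_Y^2$ by \eqref{comm}. The source gives $C\|\tilde S\|_{Y^*_{k_i}}\|\phi\|_Y$.

Choosing $\varkappa$, $\eta$ and $\delta$ small in this order proves \eqref{lin}.

For \eqref{dec}, put $\tilde H_i=H_i[\phi]\exp(-C\int_0^t\cD)$ and $\tau=(t-t_0)/\e^2$. By \eqref{boot}, $\tilde H_i\approx H_i[\phi]$. By \eqref{lin}, $\partial_\tau\tilde H_i+\lambda\tilde H_{i+1}\le0$ for $i\le4$, and $\partial_\tau\tilde H_5\le0$. Thus $\sum_{i=1}^5(\lambda\tau)^{i-1}\tilde H_i/(i-1)!$ is nonincreasing, which gives \eqref{dec}.
\end{proof}

\begin{lemma}\label{l:S}
We have $\e^2\|S\|_{Y_k^*}^2\lesssim Z\cD$.
\end{lemma}

\begin{proof}
Polynomial weights play no role here, so we omit them. By the definition of $Z$ and \eqref{Gb}:
\begin{itemize}
\item derivatives of $G_1$ of order at most $N-1$ are $O(\sqrt Z)$ in $L^2$;
\item derivatives of $G_1$ of order at most $N$ are $O(\e\sqrt\cD)$ in $L^2_xH^s_v$.
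\end{itemize}
Since $\e\mathfrak e\le\sqrt Z$, the first term of $S$ obeys the bound.

For $Q(\partial_1G_1,\partial_2G_1)$, with orders $n_1+n_2\le N$, we use Lemma \ref{l:upper} and the spaces
\[
\begin{array}{l|l|l}
&\partial_1G_1&\partial_2G_1\\\hline
n_1\le N-5&L^\infty_xH^2_v&L^2_xH^s_v\\
N-4\le n_1\le N-3&L^\infty_xL^2_v&L^2_xH^{s+2}_v\\
N-2\le n_1\le N-1&L^2_xL^2_v&L^\infty_xH^{s+2}_v\\
n_1=N&L^2_xL^2_v&L^\infty_xH^3_v
\end{array}
\]
In the first three rows the first factor is $O(\sqrt Z)$ and the second is $O(\e\sqrt\cD)$. In the last row the roles are reversed. We used $N\ge6$.

Finally, $G_0$ is a sum of five terms $\mathsf c(x)\zeta(v)$, with $\mathsf c$ a component of $(a,b,c)$ and $\zeta$ a Schwartz function. Both $Q(\zeta,\cdot)$ and $Q(\cdot,\zeta)$ map $H^s_v$ to $H^{-s}_v$. If at most $N-1$ derivatives fall on $\mathsf c$, Sobolev's inequality gives the bound
\[
\|\nabla\mathsf c\|_{H^{N-2}}\cdot\e\sqrt\cD\lesssim\sqrt{Z\cD}.
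\]
If all $N$ fall on $\mathsf c$, the bound is $\|\nabla^N\mathsf c\|\,\|G_1\|_{L^\infty_xH^1_v}\lesssim\sqrt{\cD Z}$.
\end{proof}

\subsection{Uniform Energy Estimate}

\begin{proposition}\label{p:main}
Under \eqref{boot} we have $\mathcal Q(T)\le C_1\cE_0$ and $\int_0^T\mathfrak h\,\d t\le C_1\sqrt{\cE_0}$.
\end{proposition}

\begin{proof}
Write $\mathcal Q=\mathcal Q(T)$. For $j\ge0$ let
\[
I_j=[j\e^2,(j+1)\e^2)\cap[0,T],\qquad\omega_j^2=\e^2\int_{I_j}\|S\|_{Y_k^*}^2\,\d t .
\]
For $j\ge1$, integrate $\ddt Z\le C\cD$ starting from a point of $I_{j-1}$, and average over that point. Since $Z\lesssim\e^2\cD$, we get $\sup_{I_j}Z\lesssim\int_{I_{j-1}\cup I_j}\cD$. Also $\sup_{I_0}Z\lesssim\cE_0+\int_{I_0}\cD$. By Lemma \ref{l:S} and the Cauchy--Schwarz inequality,
\begin{equation}\label{sum}
\sum_j\omega_j\lesssim\Big(\sum_j\sup_{I_j}Z\Big)^{1/2}\Big(\int_0^T\cD\,\d t\Big)^{1/2}\lesssim\mathcal Q .
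\end{equation}
Applied to $h$, \eqref{lin} and Gronwall's inequality now give
\begin{equation}\label{hL2}
\sup_{t\le T}\|h\|_{X_k}^2+\int_0^T\cD_h\,\d t\lesssim\cE_0+\mathcal Q^2 .
\end{equation}

Regard $\cT$ and $\mathcal B$ as given linear operators. Then \eqref{heq} is linear, and $h=h_{in}+\sum_jh_j$. Here $h_{in}$ has data $g_0$ and no source, and $h_j$ has zero data and source $\mathbf 1_{I_j}S$. Each $h_j$ vanishes before $I_j$, is $O(\omega_j)$ in $X_k$ by \eqref{lin}, and decays after $I_j$ by \eqref{dec}. So $\e^{-2}\int_0^T\|h_j\|_{X_{k_0}}\d t\lesssim\omega_j$. Treating $h_{in}$ in the same way and using \eqref{sum}, we get
\begin{equation}\label{hL1}
\int_0^T\mathfrak h\,\d t\lesssim\sqrt{\cE_0}+\mathcal Q .
\end{equation}
Integrating \eqref{fest} and using \eqref{hL2} and \eqref{hL1}, we arrive at
\[
\mathcal Q\lesssim\cE_0+\mathcal Q^2+\sqrt{\mathcal Q}\,(\sqrt{\cE_0}+\mathcal Q).
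\]
Since $\mathcal Q\le\delta^2$, both assertions follow.
\end{proof}

\section{Global Existence}\label{s:global}

\subsection{Local Solutions}

The linear kinetic equations used here and in Proposition \ref{p:main} are solved by the usual regularization. One adds $\eta(-\Delta_{x,v}+\jv^{2p})$ to the left side, with $p$ large. By the upper bounds for $Q$ and $L$ and interpolation, the other terms are form-bounded with relative bound zero, so J.-L. Lions' theorem applies. The commutators of the new term with derivatives and weights are absorbed by that term, up to $C\eta$ times the energy. Hence the energy inequalities hold uniformly and survive as $\eta\to0$.

Uniqueness for \eqref{heq} follows from Lemmas \ref{l:upper} and \ref{l:coer} and Gronwall's inequality in the norm $\|\cdot\|_{0,\ell_0}$. In that norm all computations are legitimate for functions in $X_k$.

\begin{lemma}\label{l:loc}
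There are $\delta_2,C_2>0$ independent of $\e$, and $\tau_\e\in(0,1]$, with the following properties. Admissible data with $\cE_0\le\delta_2^2$ generate a solution of \eqref{pert} on $[0,\tau_\e]$, with $F\ge0$ and
\[
\sup_t\big\{\|g\|_{X_k}^2+\|(E,B)\|_{H^N}^2\big\}+\e^{-2}\int\|g\|_{Y_k}^2\,\d t\le C_2\cE_0 .
\]
If also $\|f_0\|_{\mathsf X}\le\delta_2$, then \eqref{feq}, with $h=g-\sqrt\mu f$ and $f(0)=f_0$, has a solution on $[0,\tau_\e]$ with
\[
\sup_t\|f\|_{\mathsf X}^2+\e^{-2}\int\|f\|_{\mathsf Y}^2\,\d t\le C_2(\cE_0+\|f_0\|_{\mathsf X}^2).
\]
\end{lemma}

\begin{proof}
Start from $(g^0,E^0,B^0)=0$. Let $\cT^n$, $\cF^n$, $F^n$ and $u^n$ be formed from the $n$th iterate. Solve, with the given data,
\[
\cT^ng^{n+1}-\e^{-2}Q(F^n,g^{n+1})=E^n\cdot v\mu+\e^{-2}Q(g^n,\mu),
\]
together with the two Maxwell evolution equations for $(E^{n+1},B^{n+1})$ with current $u^n$.

Then $\cT^nF^{n+1}=\e^{-2}Q(F^n,F^{n+1})$. If $F^n\ge0$, pair this with $-\jv^{2\ell_0}F^{n+1}_-$, where the negative part satisfies $F_-^{n+1}\le\e|g^{n+1}|$. The contribution of $F_+^{n+1}$ has a favourable sign. Lemma \ref{l:coer} and Gronwall's inequality give $F^{n+1}\ge0$.

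Next repeat the proof of \eqref{lin} with $\Theta=0$ and $K_1=0$, using Lemma \ref{l:coer} with $\tilde h=\pab g^n$. The compactly supported terms and the term $E\cdot\nabla_vW$ are now bounded by the energy. Let $H^n=\frac12H_1[g^n]+\frac12\|(E^n,B^n)\|_{H^N}^2$ and $P^n=\sum\varkappa^{|\beta|}\|\pab g^n\|_{0,\ell_k+\gamma/2}^2$. We obtain
\[
\ddt H^{n+1}+\e^{-2}\big(\lambda\|g^{n+1}\|_{Y_k}^2+4P^{n+1}-P^n\big)\le\big(C_\e+C\|g^n\|_{Y_k}^2\big)H^{n+1}+C_\e H^n .
\]
For small $\delta_2$ and $\tau_\e$, induction gives the asserted bound for all iterates.

The difference $d^n=g^{n+1}-g^n$ satisfies
\begin{multline*}
\cT^nd^n-\e^{-2}\{Q(F^n,d^n)+Q(d^{n-1},\mu)\}\\
=\e^{-1}Q(d^{n-1},g^n)-(\cF^n-\cF^{n-1})\cdot\nabla_vg^n+(E^n-E^{n-1})\cdot v\mu .
\end{multline*}
We have $\sup_x|g^n|_{3,\ell_0+7}\lesssim\delta_2$. Apply Lemma \ref{l:coer}, and Lemma \ref{l:upper} with $r_1=0$. The differences then contract in the norm given by $\|\cdot\|_{0,\ell_0}$, its dissipation, and the $L^2$ norm of the fields. The limit solves \eqref{pert}; the constraints propagate by the continuity equation.

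For $f$, apply the computation that led to \eqref{wt} to $f$ itself, for all $|\alpha|+|\beta|\le N$. With a suitable equivalent norm on $\mathsf X$ it gives
\[
\ddt\|f\|_{\mathsf X}^2+\lambda\e^{-2}\|f\|_{\mathsf Y}^2\le C_\e(\|f\|_{\mathsf X}^2+\|f\|_{\mathsf X}^3+\cE_0).
\]
The only nonlinear term, $\Gamma(\bP f,\bP f)$, is locally Lipschitz on $\mathsf X$. A fixed point argument concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Let $T^*$ be the supremum of the times $T$ such that the solution and its splitting exist on $[0,T]$, with $F\ge0$, and satisfy \eqref{boot}. By Lemma \ref{l:loc}, $T^*>0$ if $\delta_1$ is small. By Proposition \ref{p:main}, $\mathcal Q(T)\le C_1\cE_0$ for $T<T^*$.

Suppose that $T^*<\infty$. Apply Lemma \ref{l:loc} at a time $t_0\in(T^*-\tau_\e,T^*)$, with $f_0=f(t_0)$. Since $\cD_{mac}\lesssim\cE$, this gives $\mathcal Q(t_0+\tau_\e)\le C_3\cE_0$ with $C_3$ independent of $\e$. That is a contradiction when $C_3\delta_1^2\le\delta^2$. So $T^*=\infty$. Estimate \eqref{mainest} follows, because $g-\Pi g=G_1+h-\Pi h$ and $\Pi g=G_0+\Pi h$.

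Let $\tilde g$ be a second solution that agrees with $g$ up to some time. By interpolation $\sup_x|\tilde g|_{0,7}$ is continuous in time, so it stays small a little longer. The difference estimate in the proof of Lemma \ref{l:loc} then applies to $g-\tilde g$ and shows that it vanishes. This proves uniqueness.

Finally, for fixed $\e$ the function $\|\nabla g\|^2+\|\nabla E\|^2+\|\nabla^2B\|^2$ is Lipschitz in time by \eqref{pert}, and integrable by \eqref{mainest}. Hence it tends to zero. Interpolation with \eqref{mainest} gives the decay in $L^\infty$. \qed

\section{Limit to the Incompressible NSFM System}\label{s:limit}

The $H^N$ energy estimate for \eqref{NSFM} reads
\[
\ddt\|\bar V\|_{H^N}^2+\lambda\|\nabla(\bar u,\bar\theta)\|_{H^N}^2\le C\|\bar V\|_{H^N}\|\nabla(\bar u,\bar\theta)\|_{H^N}^2 ,
\]
because $\bar u\times\bar B$ is orthogonal to $\bar u$. So small data give a global solution that stays small in $H^N$. In this section $O(\e)$ denotes a term bounded by $C_T\e$ in $L^1(0,T;L^2_x)$.

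\subsection{The Fluid Equations}

For $\Xi\in\{\sA,\sB\}$ let $J_\Xi=\e^{-1}\int\Xi\,g\,\d v$. By \eqref{mainest}, $J_\Xi$ is bounded in $L^2(\mathbb R^+;H^N)$. The moments of \eqref{pert} are
\begin{equation}\label{cons}
\left\{\begin{aligned}
&\partial_t\rho+\e^{-1}\nabla\cdot u=0,\\
&\partial_tu+\e^{-1}\nabla(\rho+\theta)+\nabla\cdot J_\sA=E+u\times B+\e\rho E,\\
&\partial_t\theta+\tfrac2{3\e}\nabla\cdot u+\tfrac23\nabla\cdot J_\sB=\tfrac{2\e}3E\cdot u .
\end{aligned}\right.
\end{equation}
By Lemma \ref{l:GS} and the Lax--Milgram theorem, there is $\hat\Xi$ with $|\hat\Xi|_{D,0}<\infty$, $\bP\hat\Xi=0$ and $L\hat\Xi=\Xi\sqrt\mu$. Put
\begin{equation}\label{coef}
\nu=\frac1{10}\sum_{i,j}\langle\hat\sA_{ij},\sA_{ij}\sqrt\mu\rangle,\qquad\kappa=\frac2{15}\sum_i\langle\hat\sB_i,\sB_i\sqrt\mu\rangle,\qquad\psi_\Xi=\langle f^\perp,\hat\Xi\rangle .
\end{equation}
Then $\psi_\Xi$ is bounded in $L^\infty(\mathbb R^+;H^{N-1})$, and has size $\e$ in $L^2(\mathbb R^+;H^{N-1})$.

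Pair \eqref{feq} with $\e\hat\Xi$. Using $\Gamma(\bP f,\bP f)=\frac12L(\mu^{-1/2}(\bP f)^2)$ and rotation invariance, we obtain
\begin{equation}\label{clos}
J_\sA=\sA(u)-\nu\Sigma(u)-\e\partial_t\psi_\sA+r_\sA,\qquad J_\sB=\tfrac52(u\theta-\kappa\nabla\theta)-\e\partial_t\psi_\sB+r_\sB .
\end{equation}
The remainder $r_\Xi$ consists of the following terms:
\begin{itemize}
\item $-\langle v\cdot\nabla f^\perp,\hat\Xi\rangle+\e\langle\cN f,\hat\Xi\rangle$;
\item $\e^{-1}\{\int\Xi\,h\,\d v+K_1\langle\chi\mu^{-1/2}h,\hat\Xi\rangle\}$;
\item the errors made in replacing $(b,2c)$ by $(u,\theta)$.
\end{itemize}
The last two groups are bounded in $H^1$ by $C\e\mathfrak h$. Proposition \ref{p:main} therefore gives $\|r_\Xi\|_{L^1(0,T;H^1)}\le C_T\e$.

\subsection{Proof of Theorem \ref{main2}}

\emph{Part (2).} We use correctors like those of \cite{LXZ}, but form them from the limit solution. Let $\Psi=\kappa\nabla\bar\theta-\bar u\bar\theta$, so that $\partial_t\bar\theta=\nabla\cdot\Psi$. The pressure is
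\[
p=\Delta^{-1}\nabla\cdot\{\bar u\times\bar B-\nabla\cdot\sA(\bar u)\}.
\]
Since $L^{6/5}\subset\dot H^{-1}$, the functions $p$ and $\partial_tp$ are bounded in $L^2$. So is $\partial_t\Psi$. Define $\tilde E=E-\bar E$, $\tilde B=B-\bar B$ and
\[
\tilde\rho=\rho+\bar\theta-\e p,\qquad\tilde u=u-\bar u-\e\Psi-\e\nabla\cdot\psi_\sA,\qquad\tilde\theta=\theta-\bar\theta-\tfrac{2\e}3\nabla\cdot\psi_\sB .
\]
The resulting vector $\tilde U$ differs from $U^\e-\bar U$ by at most $C\e$ in $L^\infty_tL^2_x$. From \eqref{cons}, \eqref{clos} and \eqref{NSFM},
\begin{align*}
&\partial_t\tilde\rho+\e^{-1}\nabla\cdot\tilde u=O(\e),\\
&\partial_t\tilde u+\e^{-1}\nabla(\tilde\rho+\tilde\theta)-\nu\nabla\cdot\Sigma(\tilde u)-\tilde E=-\nabla\cdot\{\sA(u)-\sA(\bar u)\}+u\times B-\bar u\times\bar B+O(\e),\\
&\partial_t\tilde\theta+\tfrac2{3\e}\nabla\cdot\tilde u-\tfrac53\kappa\Delta\tilde\theta=-\tfrac53\nabla\cdot(u\theta-\bar u\bar\theta)+O(\e),\\
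&\partial_t\tilde E-\nabla\times\tilde B+\tilde u=O(\e),\qquad\partial_t\tilde B+\nabla\times\tilde E=0 .
\end{align*}
Pair these equations with $(\tilde\rho,\tilde u,\frac32\tilde\theta,\tilde E,\tilde B)$. The singular terms cancel. The three quadratic differences are bounded in $L^2$ by $C(\|\tilde U\|+\e)$, and the divergences in front of two of them are absorbed by the diffusion. Gronwall's inequality proves (2).

\emph{Part (1).} Put $\pi=\rho+\theta$. By \eqref{cons}, the quantities
\[
\partial_t\pi+\tfrac5{3\e}\nabla\cdot\mathcal P^\perp u\qquad\text{and}\qquad\partial_t\mathcal P^\perp u+\e^{-1}\nabla\pi
\]
are bounded by $C_T$ in $L^1(0,T;H^2)$. As in the low Mach number limit \cite{DG}, Duhamel's formula and Lemma \ref{l:std}(3) give
\begin{equation}\label{ac}
\|(\pi,\mathcal P^\perp u)\|_{L^q(0,T;L^\infty)}\le C_{T,q}\,\e^{1/q}.
\end{equation}
Also $\Delta\pi=-\e\partial_t\nabla\cdot u+O(\e)$ and $\theta=(\frac35\theta-\frac25\rho)+\frac25\pi$. Now define $\tilde E=\mathcal PE-\bar E$, $\tilde B=B-\bar B$ and
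\[
\tilde u=\mathcal P(u-\e\nabla\cdot\psi_\sA)-\bar u,\qquad\tilde\theta=\tfrac35\theta-\tfrac25\rho-\bar\theta-\tfrac{2\e}5\nabla\cdot(\psi_\sB-\kappa u).
\]
They satisfy the same Maxwell equations as above, and
\begin{align*}
\partial_t\tilde u-\nu\Delta\tilde u-\tilde E&=\mathcal P\big[-\nabla\cdot\{\sA(u)-\sA(\bar u)\}+u\times B-\bar u\times\bar B\big]+O(\e),\\
\partial_t\tilde\theta-\kappa\Delta\tilde\theta&=-\nabla\cdot(u\theta-\bar u\bar\theta)+O(\e).
\end{align*}
The quadratic differences are bounded in $L^2$ by
\[
C\big(\|(\tilde u,\tilde\theta,\tilde B)\|+\e+\|(\pi,\mathcal P^\perp u)\|_{L^\infty}\big).
\]
The $L^2$ energy estimate and \eqref{ac} prove (1).

\emph{Part (3).} We first show that $\|\bar V(t)\|\to0$. By (2) and \eqref{mainest}, $\int_0^\infty\|\nabla\bar E\|^2\d t\lesssim\delta_1^2$. We have the identity
\[
\ddt(\bar E,\nabla\times\bar B)=\|\nabla\bar B\|^2-\|\nabla\bar E\|^2-(\bar u,\nabla\times\bar B).
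\]
So $\int_0^t\|\nabla\bar B\|^2$ is bounded by a small constant plus $C\int_0^t\|\bar u\|^2$. Agmon's inequality and interpolation give
\[
|(\bar u\times\bar B,\Lambda^{-2}\bar u)|\le\|\bar u\|\|\bar B\|\|\Lambda^{-2}\bar u\|_{L^\infty}\lesssim\|\Lambda^{-1}\bar V\|\,\|\bar u\|^{3/2}\|\nabla\bar B\|^{1/2}.
\]
In the $\dot H^{-1}$ energy identity, the convection terms contribute at most $C\|\bar u\|_{L^3}\|(\bar u,\bar\theta)\|^2$. Hence
\[
\ddt\|\Lambda^{-1}\bar V\|^2+\lambda\|(\bar u,\bar\theta)\|^2\le C\|\Lambda^{-1}\bar V\|\big(\|\bar u\|^2+\|\nabla\bar B\|^2\big).
\]
By a continuity argument, $\|\Lambda^{-1}\bar V\|$ stays small and $\|(\bar u,\bar\theta,\nabla\bar E,\nabla\bar B)\|\in L^2(\mathbb R^+)$. Interpolation gives $\liminf_{t\to\infty}\|\bar V\|=0$. Since $\|\bar V\|$ is nonincreasing, it tends to zero.

Given $\eta>0$, choose $T$ with $\|\bar U(t)\|\le\eta$ for $t\ge T$. By \eqref{mainest} there is $t_\e\in[T,T+1]$ with $\|(g-\Pi g)(t_\e)\|\lesssim\e$. By (2), $\|(g,E,B)(t_\e)\|\lesssim\eta$ for small $\e$.

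Consider the norm of Theorem \ref{main1} with $N-1$ in place of $N$. It has fewer derivatives and strictly smaller weights. By interpolation with \eqref{mainest}, its value at $t_\e$ is at most $C\eta^{\vartheta}$ for some $\vartheta>0$. Apply Theorem \ref{main1} with $N-1\ge6$ from the time $t_\e$. By uniqueness, $\|U^\e(t)\|\le C\eta^\vartheta$ for all $t\ge t_\e$. Together with (2), this gives convergence in $L^\infty(\mathbb R^+;L^2)$. Interpolation upgrades it to $H^{N-1}$. \qed

\appendix
\section{Some Auxiliary Results}

Let $d(v,v')^2=|v-v'|^2+\frac14(|v|^2-|v'|^2)^2$. The weighted anisotropic norm of Gressman and Strain is
\[
|\phi|_{D,\ell}^2=|\phi|_{0,\ell+\gamma/2+s}^2+\iint_{d(v,v')\le1}\jv^{2\ell+\gamma+2s+1}\frac{(\phi(v')-\phi(v))^2}{d(v,v')^{3+2s}}\,\d v\d v' ,
\]
and $\|\cdot\|_{D,\ell}$ is its $L^2_x$ norm. Put $\varsigma=-\gamma-2s$ if $\gamma+2s<0$, and $\varsigma=1$ otherwise.

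\begin{lemma}[{\cite[Section 2, especially Lemma 2.6, and Theorem 8.1]{GS}}]\label{l:GS}
Under \eqref{kernel},
\[
|\phi|_{s,\ell+\gamma/2}\lesssim|\phi|_{D,\ell},\qquad|\langle L\phi,\psi\rangle|\lesssim|\phi|_{D,0}|\psi|_{D,0},\qquad\langle L\phi,\phi\rangle\gtrsim|\bP^\perp\phi|_{D,0}^2 .
\]
For $p\ge0$, $\ell=p-\varsigma|\beta|$ and $\eta>0$,
\[
\langle\partial_\beta L\phi,\jv^{2\ell}\partial_\beta\phi\rangle\ge\lambda|\partial_\beta\phi|_{D,\ell}^2-\eta\sum_{|\beta'|\le|\beta|}|\partial_{\beta'}\phi|_{D,p-\varsigma|\beta'|}^2-C_\eta|\phi|_{L^2(|v|\le C_\eta)}^2 .
\]
\end{lemma}

We also used that $\Gamma(p_1\sqrt\mu,p_2\sqrt\mu)$ is a Schwartz function for polynomials $p_1,p_2$. This holds because $\int\mathsf b\,(p_{1*}'p_2'-p_{1*}p_2)\,\d\sigma$ is a polynomial in $(v,v_*)$, by the Funk--Hecke formula.

\begin{lemma}[{\cite[Sections 5 and 6]{ADVW}}]\label{l:ADVW}
For a ball $A\subset\mathbb R^3$ and $\theta_0>0$,
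\[
|\Psi|_{H^s}^2\lesssim|\Psi|_{L^2}^2+\iiint\mathbf 1_A(v_*)\mathbf 1_{\theta\le\theta_0}\,\mathsf b\,(\Psi'-\Psi)^2\,\d\sigma\d v_*\d v .
\]
\end{lemma}

The first two of the following facts are in \cite[Chapter 4]{ET}. The third follows from the Strichartz estimates \cite{KT}, Sobolev's inequality and a rescaling of time.

\begin{lemma}\label{l:std}
\begin{itemize}
\item[(1)] For an inhomogeneous Littlewood--Paley decomposition in $v$ and $r,p\in\mathbb R$, we have $\sum_j2^{2rj}|\Delta_j\phi|_{0,p}^2\approx|\phi|_{r,p}^2$. Bernstein's inequalities hold with the weight $\jv^p$.
\item[(2)] $|\phi|_{r,p}\lesssim|\phi|_{r_0,p_0}^{1-\vartheta}|\phi|_{r_1,p_1}^{\vartheta}$ whenever $(r,p)=(1-\vartheta)(r_0,p_0)+\vartheta(r_1,p_1)$ with $0\le\vartheta\le1$.
\item[(3)] $\|e^{\pm it\Lambda/\e}\phi\|_{L^q(\mathbb R;L^\infty(\mathbb R^3))}\le C_q\,\e^{1/q}\|\phi\|_{H^2}$ for $2<q<\infty$.
\end{itemize}
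\end{lemma}

\begin{thebibliography}{99}

\bibitem{ADVW} Alexandre, R.; Desvillettes, L.; Villani, C.; Wennberg, B. {\it Entropy dissipation and long-range interactions.} Arch. Ration. Mech. Anal. {\bf152} (2000), 327--355.

\bibitem{AMSY} Alonso, R.; Morimoto, Y.; Sun, W.; Yang, T. {\it Non-cutoff Boltzmann equation with polynomial decay perturbations.} Rev. Mat. Iberoam. {\bf37} (2021), 189--292.

\bibitem{BMM} Briant, M.; Merino-Aceituno, S.; Mouhot, C. {\it From Boltzmann to incompressible Navier--Stokes in Sobolev spaces with polynomial weight.} Anal. Appl. {\bf17} (2019), 85--116.

\bibitem{Ca} Caflisch, R. {\it The fluid dynamic limit of the nonlinear Boltzmann equation.} Comm. Pure Appl. Math. {\bf33} (1980), 651--666.

\bibitem{CDL} Cao, C.; Deng, D.; Li, X. {\it The Vlasov--Maxwell--Boltzmann/Landau system with polynomial perturbation near Maxwellian.} arXiv:2312.15510.

\bibitem{CHJ} Cao, C.; He, L.-B.; Ji, J. {\it Propagation of moments and sharp convergence rate for inhomogeneous noncutoff Boltzmann equation with soft potentials.} SIAM J. Math. Anal. {\bf56} (2024), 1321--1426.

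\bibitem{CG} Carrapatoso, K.; Gervais, P. {\it Non-cutoff Boltzmann equation with soft potentials in the whole space.} arXiv:2212.04315.

\bibitem{CKSTT} Colliander, J.; Keel, M.; Staffilani, G.; Takaoka, H.; Tao, T. {\it Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\mathbb R^3$.} Comm. Pure Appl. Math. {\bf57} (2004), 987--1014.

\bibitem{DG} Desjardins, B.; Grenier, E. {\it Low Mach number limit of viscous compressible flows in the whole space.} Proc. R. Soc. Lond. A {\bf455} (1999), 2271--2279.

\bibitem{Duan11} Duan, R. {\it Dissipative property of the Vlasov--Maxwell--Boltzmann system with a uniform ionic background.} SIAM J. Math. Anal. {\bf43} (2011), 2732--2757.

\bibitem{DLYZ17} Duan, R.; Lei, Y.; Yang, T.; Zhao, H. {\it The Vlasov--Maxwell--Boltzmann system near Maxwellians in the whole space with very soft potentials.} Comm. Math. Phys. {\bf351} (2017), 95--153.

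\bibitem{DLshear} Duan, R.; Liu, S. {\it The Boltzmann equation for uniform shear flow.} arXiv:2008.02551.

\bibitem{DLYZ13} Duan, R.; Liu, S.; Yang, T.; Zhao, H. {\it Stability of the nonrelativistic Vlasov--Maxwell--Boltzmann system for angular non-cutoff potentials.} Kinet. Relat. Models {\bf6} (2013), 159--204.

\bibitem{ET} Edmunds, D.; Triebel, H. {\it Function Spaces, Entropy Numbers, Differential Operators.} Cambridge University Press, 1996.

\bibitem{FLLZ} Fan, Y.; Lei, Y.; Liu, S.; Zhao, H. {\it The non-cutoff Vlasov--Maxwell--Boltzmann system with weak angular singularity.} Sci. China Math. {\bf61} (2018), 111--136.

\bibitem{GS} Gressman, P.; Strain, R. {\it Global classical solutions of the Boltzmann equation without angular cut-off.} J. Amer. Math. Soc. {\bf24} (2011), 771--847.

\bibitem{GMM} Gualdani, M.; Mischler, S.; Mouhot, C. {\it Factorization of non-symmetric operators and exponential $H$-theorem.} M\'em. Soc. Math. Fr. {\bf153} (2017).

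\bibitem{Guo03} Guo, Y. {\it The Vlasov--Maxwell--Boltzmann system near Maxwellians.} Invent. Math. {\bf153} (2003), 593--630.

\bibitem{Guo12} Guo, Y. {\it The Vlasov--Poisson--Landau system in a periodic box.} J. Amer. Math. Soc. {\bf25} (2012), 759--812.

\bibitem{HTT} H\'erau, F.; Tonon, D.; Tristani, I. {\it Regularization estimates and Cauchy theory for inhomogeneous Boltzmann equation for hard potentials without cut-off.} Comm. Math. Phys. {\bf377} (2020), 697--771.

\bibitem{JL} Jiang, N.; Lei, Y. {\it The incompressible Navier--Stokes--Fourier--Maxwell system limits of the Vlasov--Maxwell--Boltzmann system for soft potentials: the noncutoff cases and cutoff cases.} SIAM J. Math. Anal. {\bf58} (2026), 1100--1170.

\bibitem{KT} Keel, M.; Tao, T. {\it Endpoint Strichartz estimates.} Amer. J. Math. {\bf120} (1998), 955--980.

\bibitem{LZ} Lei, Y.; Zhao, H. {\it The Vlasov--Maxwell--Boltzmann system with a uniform ionic background near Maxwellians.} J. Differential Equations {\bf260} (2016), 2830--2897.

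\bibitem{LP} Lions, P.-L.; Perthame, B. {\it Lemmes de moments, de moyenne et de dispersion.} C. R. Acad. Sci. Paris S\'er. I {\bf314} (1992), 801--806.

\bibitem{LXZ} Liu, S.; Xu, Y.; Zhou, F. {\it Global dynamics and the diffusive limit of the one-species non-cutoff Vlasov--Maxwell--Boltzmann system.} arXiv:2611.19239.

\bibitem{Mo} Morawetz, C. {\it Time decay for the nonlinear Klein--Gordon equation.} Proc. Roy. Soc. A {\bf306} (1968), 291--296.

\bibitem{Strain06} Strain, R. {\it The Vlasov--Maxwell--Boltzmann system in the whole space.} Comm. Math. Phys. {\bf268} (2006), 543--567.

\bibitem{SG} Strain, R.; Guo, Y. {\it Almost exponential decay near Maxwellian.} Comm. Partial Differential Equations {\bf31} (2006), 417--429.

\bibitem{WZGX} Wu, W.; Zhou, F.; Gong, W.; Xu, Y. {\it Diffusive limit of the one-species Vlasov--Maxwell--Boltzmann system for cutoff hard potentials.} SIAM J. Math. Anal. {\bf57} (2025), 1526--1585.

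\bibitem{XZGW} Xu, Y.; Zhou, F.; Gong, W.; Wu, W. {\it Diffusive limit of the noncutoff Vlasov--Maxwell--Boltzmann system.} SIAM J. Math. Anal. {\bf58} (2026), 1187--1231.

\end{thebibliography}
\end{document}
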